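# The Sample Complexity of Statistical Cost Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balkanski, Syed and Vassilvitskii showed that an allocation in the probably approximately stable core of an $n$-player cost game with spread $\tau$ can be learned from $O(\tau^2\varepsilon^{-2}\delta^{-2}\log(n/\Delta))$ random coalitions. We determine the sample complexity of this problem up to an absolute constant, jointly in all five parameters. We then show that monotone games need no bound on the spread. For fixed $\varepsilon$ and $\Delta$ and large $n$, their sample complexity is $\varepsilon^{-1/\delta}\log n$, up to factors polynomial in $1/\delta$. Both upper bounds are attained in time polynomial in $n$ and the sample size.

## 1. Introduction

A *game* on $N=[n]$ is a function $C:2^N\to\mathbb R_{\ge0}$ with $C(\emptyset)=0$. Write $\psi(S)=\sum_{i\in S}\psi_i$. An *allocation* is a vector $\psi\in\mathbb R^n$ with $\psi(N)=C(N)$; negative shares are allowed. It is in the *core* if $\psi(S)\le C(S)$ for all $S$. All games in this paper have a nonempty core. The *spread* of $C$ is $\max_S C(S)/\min_{S\ne\emptyset}C(S)$.

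Fix $\varepsilon\in[0,1)$. We say that $\psi$ *violates* $S$ if $(1-\varepsilon)\psi(S)>C(S)$. For a distribution $\mathcal D$ on coalitions, let
$$\operatorname{err}(\psi)=\Pr_{S\sim\mathcal D}[\psi\text{ violates }S].$$

A learner, possibly randomized, receives $C(N)$ and $m$ independent samples $(S,C(S))$ with $S\sim\mathcal D$. It must output an allocation with $\operatorname{err}(\psi)\le\delta$ with probability at least $1-\Delta$, for every $\mathcal D$ and every game in a given class. The least such $m$ is the *sample complexity* of the class. This is the probably approximately stable core of [1], and $\varepsilon=0$ gives the probably stable core of [2].

### Previous results

Put $k=\tau^2/\varepsilon^2$, where $\tau$ bounds the spread. The main theorems of Balkanski, Syed and Vassilvitskii [1, §§3.1–3.2] give the upper bounds
$$O\!\left(\frac{n+\ln(1/\Delta)}{\delta^2}\right)\quad\text{and}\quad O\!\left(\frac{k\,(\ln n+\ln(1/\Delta))}{\delta^2}\right).$$
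The approach of Balcan, Procaccia and Zick [2] gives $O((n\ln(1/\delta)+\ln(1/\Delta))/\delta)$; see Jha and Zick [3]. For the related least core, Yan and Procaccia [4] use $O((n+\ln(1/\Delta))/\delta^2)$ samples, and Harris, Prasad and Trockman [5] use $\tilde O(n^2/\delta)$.

General tools give more. The scenario approach [6, 7] gives $O((n+\ln(1/\Delta))/\delta)$. A multiplicative-weights mistake bound [8], combined with stable sample compression [9], replaces $n$ by $k\ln n$. We therefore treat
$$O\!\left(\frac{\min\{n,\;k\ln n\}+\ln(1/\Delta)}{\delta}\right)\tag{1}$$
as the best known bound, although we have not seen it stated for the core. We know of no earlier matching lower bound, and of no earlier bound for monotone games that is sublinear in $n$ and independent of the spread.

### New results

Define
$$d(n,k)=k\ln(1+n/k),\qquad d(n,\infty)=n.$$
We always have $d(n,k)\le n$, and $d(n,k)\ge n\ln2$ when $k\ge n$.

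**Theorem 1 (general games).** Let $n\ge2$, $20\le\tau\le\infty$, $0\le\varepsilon\le\frac12$, $0<\delta\le\frac1{2000}$ and $0<\Delta\le\frac14$. The sample complexity of games with spread at most $\tau$ is
$$\Theta\!\left(\frac{d(n,\tau^2/\varepsilon^2)+\ln(1/\Delta)}{\delta}\right),$$
with absolute constants. Here $\tau=\infty$ means no restriction. The upper bound holds for all $\tau\ge1$, $\varepsilon\in[0,1)$ and $\delta\in(0,1)$, and is attained in polynomial time.

So (1) is not optimal: at $k=n/\ln n$ and constant $\Delta$, it is too large by a factor of order $\ln n/\ln\ln n$. When $k\ge n$ or $k\le n^{1-\Omega(1)}$, our bound agrees with (1), and the new part is the lower bound.

Without a bound on the spread, Theorem 1 requires $\Omega(n)$ samples even for $\varepsilon=\frac12$. This changes for *monotone* games, those with $C(S)\le C(T)$ whenever $S\subseteq T$.

**Theorem 2 (monotone games, any spread).** For every $\varepsilon\in(0,1)$ there are $c_\varepsilon,c'_\varepsilon,\delta_\varepsilon>0$ with the following property. For $n\ge2$, $0<\delta\le\delta_\varepsilon$ and $0<\Delta\le\frac14$, the sample complexity $m$ of monotone games satisfies
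$$c_\varepsilon\,\delta^{4+2/\varepsilon}\,d(n,\varepsilon^{-1/\delta})\;\le\; m\;\le\; c'_\varepsilon\,\delta^{-4}\bigl(d(n,\varepsilon^{-1/\delta})+\ln(1/\Delta)\bigr).$$
The upper bound holds for all $\delta\in(0,1)$ and is attained in expected polynomial time. The lower bound holds already for additive games.

For fixed $\varepsilon,\delta,\Delta$, monotone games therefore need only $O(\log n)$ samples. The dependence on $1/\delta$ must be exponential, and the base is exactly $1/\varepsilon$. For example, if $\delta=a/\ln n$ with $a,\varepsilon,\Delta$ fixed, the sample complexity is
$$n^{\min\{1,\ \ln(1/\varepsilon)/a\}+o(1)}.$$

### Methods

For Theorem 1 we adapt Hanneke's overlapping subsamples [10], which Larsen and Ritzert [11] applied to margin classifiers. Those learners take a majority vote. We must output one allocation, so we take an average. An average can be spoiled by a small minority with large errors, and Lemma 6 controls minorities of every size. We also use Maurey's sparsification in the manner of [12].

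For Theorem 2, both bounds come from the fluctuation theory of random walks of Sparre Andersen and Spitzer [13, 14].

Throughout, $H_r=\sum_{j\le r}1/j$. A vector $\psi$ is *consistent* with a sample if $\psi(S)\le C(S)$ for every sampled $S$.

## 2. Theorem 1: the upper bound

### 2.1 Expected error suffices

The first lemma combines hold-out validation with resampling from the empirical distribution. Such resampling is used for another purpose in [15].

**Lemma 3.** Suppose a learner using $m_0$ samples has $\mathbb E\operatorname{err}\le\delta/16$ for every game in a class and every distribution. Then the class has sample complexity $2m_0+O(\ln(1/\Delta)/\delta)$, attained with $O(\ln(1/\Delta))$ calls to the learner.

*Proof.* Let $L=\lceil\log_2(2/\Delta)\rceil$, and draw a sample $T$ of size $M\ge\max\{2m_0,\,8\delta^{-1}\ln(2L/\Delta)\}$. Independently $L$ times, choose $m_0$ indices from $[M]$ uniformly with replacement, and run the learner on those samples. Return the output that violates the fewest members of $T$.

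Condition on $T$. The learner's guarantee applies to the empirical distribution of $T$. By Markov's inequality, each run independently has probability at least $1/2$ of violating at most $\delta M/8$ members. So some run does this, except with probability $\Delta/2$.

Now instead fix one run, and condition on its indices, the samples at those indices, and its coins. At least $M/2$ members of $T$ remain independent draws from $\mathcal D$. If the output has error above $\delta$, the Chernoff bound shows that it violates at most $\delta M/8$ of them with probability at most $e^{-\delta M/8}\le\Delta/(2L)$. A union bound over the runs completes the proof. ∎

It remains to achieve expected error $O(d(n,k)/m)$ from $m$ samples, where $k=\tau^2/\varepsilon^2$. For $k\ge n$ this is the standard scenario argument [6].

**Lemma 4.** The consistent allocation of least Euclidean norm has expected error at most $n/(m+1)$, even for $\varepsilon=0$.

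*Proof.* Solve the problem on $m+1$ samples. By the optimality conditions and Carathéodory's theorem for cones, the unique optimum is certified by the balance equation and at most $n$ sample constraints. Deleting any other sample leaves the optimum unchanged. So at most $n$ samples are violated by the solution computed from the other $m$. Exchangeability gives the bound. ∎

Assume from now on that $k<n$. Scale costs so that $\min_{S\neq\emptyset}C(S)=1$, and put $R=2\tau$. As observed in [1], every core allocation has $\ell_1$-norm at most $R$, because its positive entries sum to at most $\tau$ and its total is nonnegative. For $0<t\le R$ define
$$E_t(\psi)=\{S:\psi(S)>C(S)+t\},\qquad h_t=(R/t)^2\ln(3+nt^2/R^2)\ge1.$$

### 2.2 A local margin bound

**Lemma 5.** Fix $t\in(0,R]$ and a family $\mathcal A$ of coalitions. For a sample of size $m$,
$$\mathbb E\sup_\psi\mathcal D(\mathcal A\cap E_t(\psi))\le\frac{90h_t}{m}\ln\!\Big(2+\frac{m\mathcal D(\mathcal A)}{h_t}\Big),$$
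where the supremum is over consistent $\psi$ with $\|\psi\|_1\le R$.

*Proof.* Put $\beta=(2+m\mathcal D(\mathcal A)/h_t)^{-1}\le\frac12$ and $r=\lceil8(R/t)^2\ln(1/\beta)\rceil$. Then $2(R/t)^2\le r\le10(R/t)^2\ln(1/\beta)$. Let $G$ be the set of averages of $r$ vectors from $\{\pm Re_1,\dots,\pm Re_n\}$, with repetition. Counting multisets gives
$$\ln|G|\le r\ln\bigl(e(1+2n/r)\bigr)\le20h_t\ln(1/\beta).$$

Write $\#\mathcal F$ for the number of samples in a family $\mathcal F$. For $g\in G$ let $\mathcal F_g=\mathcal A\cap E_{t/2}(g)$, and set
$$Z=\max_{g\in G}\bigl(\tfrac m2\mathcal D(\mathcal F_g)-\#\mathcal F_g\bigr).$$
Every fixed family satisfies $\mathbb Ee^{-\#\mathcal F}=(1-(1-e^{-1})\mathcal D(\mathcal F))^m\le e^{-m\mathcal D(\mathcal F)/2}$. Hence $\mathbb Ee^Z\le|G|$, and so $\mathbb EZ\le\ln|G|$.

Let $\psi$ be consistent with $\|\psi\|_1\le R$. It is the mean of a distribution on $\{\pm Re_i\}$. Let $g$ be the average of $r$ independent draws from that distribution. For each $S$, Hoeffding's inequality bounds the probability of $g(S)-\psi(S)\ge t/2$ by $e^{-rt^2/(8R^2)}\le\beta$, and likewise that of $g(S)-\psi(S)\le-t/2$.

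Thus each $S\in\mathcal A\cap E_t(\psi)$ lies in $\mathcal F_g$ with probability at least $\frac12$. Each sampled $S\in\mathcal A$ lies in $\mathcal F_g$ with probability at most $\beta$. Averaging over $g$ gives
$$\tfrac m4\,\mathcal D(\mathcal A\cap E_t(\psi))\le Z+\beta\,\#\mathcal A.$$
The right side does not depend on $\psi$, and its expectation is at most $20h_t\ln(1/\beta)+h_t$. The lemma follows because $\ln(1/\beta)\ge\ln2$. ∎

### 2.3 The learner

At the cost of a constant factor, assume $m=128(2^L-1)$. Divide the sample into levels $j=0,\dots,L-1$, where level $j$ consists of $128$ blocks of $2^j$ samples each.

For each $\omega=(\omega_0,\dots,\omega_{L-1})\in[128]^L$, delete block $\omega_j$ from every level $j$. Let $\psi_\omega$ be an allocation of least $\ell_1$-norm consistent with the remaining samples. It is chosen by a fixed deterministic rule that sees only those samples. Then $\|\psi_\omega\|_1\le R$. The learner outputs the allocation
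$$\bar\psi=128^{-L}\sum_\omega\psi_\omega .$$
This requires $128^L\le m^7$ linear programs.

**Lemma 6.** There is an absolute constant $\kappa$ with the following property. Fix $t\in(0,R]$ and $0\le j\le L$. Fix the samples and the coordinates of $\omega$ at all levels $\ge j$. Let $f(S)$ be the fraction of choices of $(\omega_0,\dots,\omega_{j-1})$ for which $S\in E_t(\psi_\omega)$. Then for every $\alpha>0$,
$$\mathbb E\,\mathcal D\{f>\alpha\}\le\kappa\,h_t\,\alpha^{-3/2}\,2^{-j},$$
where the expectation is over the samples at levels below $j$.

*Proof.* The claim is trivial for $\alpha\ge1$. It is also trivial for $j=0$, provided $\kappa\ge1$. Assume it for $j$, and consider $j+1$ and $\alpha<1$.

Let $T_1,\dots,T_{128}$ be the blocks of level $j$. Write $f=\frac1{128}\sum_if_i$, where $f_i$ is the fraction computed with $\omega_j=i$. If every $f_i(S)\le64\alpha$ and at most one $f_i(S)$ exceeds $\alpha/2$, then $f(S)\le\alpha$. Therefore
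$$\{f>\alpha\}\subseteq\bigcup_i\{f_i>64\alpha\}\ \cup\ \bigcup_{i\ne i'}\{f_i>\alpha/2,\ f_{i'}>\alpha/2\}.$$
Put $U=\kappa h_t\alpha^{-3/2}2^{-j}$. By induction, the first union has expected measure at most $128\cdot64^{-3/2}U=U/4$.

For the second union, fix $i\ne i'$ and let $\mathcal A=\{f_i>\alpha/2\}$. This family does not depend on $T_i$, whereas every allocation counted in $f_{i'}$ is consistent with $T_i$. By Markov's inequality,
$$\mathcal D(\mathcal A\cap\{f_{i'}>\alpha/2\})\le\frac2\alpha\sup_\psi\mathcal D(\mathcal A\cap E_t(\psi)),$$
where $\psi$ ranges over vectors of $\ell_1$-norm at most $R$ consistent with $T_i$.

Apply Lemma 5 to $T_i$, conditionally on all other samples. Then apply Jensen's inequality and the inductive bound on $\mathbb E\mathcal D(\mathcal A)$. The second union has expected measure at most
$$128^2\cdot\frac{180\,h_t}{\alpha\,2^{j}}\,\ln\bigl(2+\kappa(2/\alpha)^{3/2}\bigr).$$
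Now $\sup_{0<\alpha<1}\sqrt\alpha\,\ln(2+\kappa(2/\alpha)^{3/2})=O(\ln\kappa)$ as $\kappa\to\infty$. So the displayed quantity is at most $U/4$ for a large absolute constant $\kappa$. The total is at most $U/2$, as required. ∎

Let $f^t(S)$ be the fraction of all $\omega$ with $\psi_\omega(S)>C(S)+t$. It is nonincreasing in $t$ and vanishes for $t>R$. For integers $s\ge0$ put $t_s=2^{s-1}\varepsilon$ and $\alpha_s=2^{-s-1}(s+1)^{-2}$. Then
$$\bar\psi(S)-C(S)\le\int_0^\infty f^t(S)\,dt\le\frac\varepsilon2+\sum_{s\ge0}t_sf^{t_s}(S).$$

We have $\sum_st_s\alpha_s=\pi^2\varepsilon/24<\varepsilon/2$. Suppose $S\neq\emptyset$ and $f^{t_s}(S)\le\alpha_s$ for all $s$. Then $\bar\psi(S)\le C(S)+\varepsilon\le(1+\varepsilon)C(S)$, so $S$ is not violated. The empty set is never violated.

For $t_s\le R$ we have $h_{t_s}\le4^{-s}(1+2s)h_{t_0}$. Lemma 6 with $j=L$ now gives
$$\mathbb E\operatorname{err}(\bar\psi)\le\frac{\kappa h_{t_0}}{2^L}\sum_{s\ge0}4^{-s}(1+2s)\,2^{3(s+1)/2}(s+1)^3=O\!\Big(\frac{h_{t_0}}m\Big).$$
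Finally, $h_{t_0}=16k\ln(3+n/(16k))\le32\,d(n,k)$ because $n>k$. With Lemma 3, this proves the upper bound. ∎

## 3. Theorem 1: the lower bound

Increasing $\tau$ or decreasing $\varepsilon$ only makes the problem harder, so it suffices to treat $\tau<\infty$ and $\varepsilon>0$. Suppose a learner succeeds with $m$ samples.

### 3.1 The confidence term

Let $A_1=\{1\}$ and $A_2=N\setminus\{1\}$. In instance $i$, the coalition $A_i$ costs $1$ and every other nonempty coalition costs $5$. Charging everything to a player outside $A_i$ gives a core allocation. The distribution gives mass $2\delta$ to $A_i$ and the rest to $N$.

Every allocation charges at least $5/2$ to some $A_i$, and so fails on instance $i$. With probability $(1-2\delta)^m$ all samples equal $N$, and then the two instances look the same. Hence $2\Delta\ge(1-2\delta)^m$, which gives
$$m=\Omega(\ln(1/\Delta)/\delta).\tag{2}$$

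### 3.2 The dimension term

We hide a sparse vector behind one-bit measurements, as in one-bit compressed sensing.

**The instances.** Since $k\ge1600$, the integers
$$s=\min\{\lfloor k/1024\rfloor,\lfloor n/2\rfloor\},\qquad b=\lfloor n/(2s)\rfloor$$
are positive. Partition $N$ into nonempty groups $P_{i,+},P_{i,-}$ for $i\in[sb]$. For $x\in\{\pm1\}^{sb}$ let $S_x=\bigcup_iP_{i,x_i}$, so that $S_{-x}=N\setminus S_x$. With probability $p=2000\delta$, the distribution $\mathcal D$ draws $S_x$ for a uniform $x$. Otherwise it draws $N$.

Split $[sb]$ into $s$ segments of length $b$. Let $v\in\{0,\pm1\}^{sb}$ have one nonzero entry in each segment, with independent uniform positions and signs. Put $X(x)=\langle v,x\rangle/\sqrt s$ and $\mu=1+3\varepsilon$. Define the game $C_v$ by
$$C_v(N)=2\mu,\qquad C_v(S_x)=1\ \text{ if }X(x)\le-\tfrac18,$$
with cost $\tau$ for all other nonempty coalitions. Its spread is at most $\tau$.

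To see that the core is nonempty, charge the group $P_{i,\pm}$ a total of $\mu/(sb)\pm24\varepsilon v_i/\sqrt s$, split equally among its members. The charges sum to $2\mu$. The coalition $S_x$ pays $\mu+24\varepsilon X(x)$, which is at most $1$ when $X(x)\le-\frac18$. Any coalition pays at most $2\mu+24\varepsilon\sqrt s\le5+\frac34\tau\le\tau$.

**Claim.** There is an absolute $c>0$ such that any fixed allocation $\psi$ has error at most $\delta$ for $C_v$ with probability at most $(2b)^{-cs}$ over $v$.

*Proof.* Let $g(x)=\operatorname{sign}(\psi(S_x)-\mu)\in\{0,\pm1\}$. Since $\psi(N)=2\mu$, the function $g$ is odd. Let $u=\mathbb E_x[g(x)x]$. This vector does not depend on $v$, and $\|u\|_2\le1$ by Bessel's inequality.

Suppose $\psi$ has error at most $\delta$ for $C_v$. Since $(1-\varepsilon)\mu>1$, the coalition $S_x$ is violated whenever $X\le-\frac18$ and $g\ge0$. By oddness, the event $B=\{|X|\ge\frac18,\ g\ne\operatorname{sign}X\}$ has probability at most $2\delta/p=10^{-3}$.

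Pointwise, $gX\ge|X|-\frac14-2|X|\mathbf 1_B$. Also $\mathbb EX^2=1$ and $\mathbb EX^4\le3$, so $\mathbb E|X|\ge1/\sqrt3$ by Hölder's inequality. Cauchy–Schwarz now gives
$$\frac{\langle u,v\rangle}{\sqrt s}=\mathbb E_x[gX]\ge\frac1{\sqrt3}-\frac14-\frac2{\sqrt{1000}}>\frac14.\tag{3}$$

We bound the probability over $v$ that $\langle u,v\rangle>\sqrt s/4$ in two ways. First, Hoeffding's inequality for the signs of $v$ gives the bound $e^{-s/32}$.

Second, call $i$ *large* if $|u_i|>1/(8\sqrt s)$. There are at most $64s$ large coordinates, and the others contribute at most $\sqrt s/8$ to $\langle u,v\rangle$. By Cauchy–Schwarz, (3) forces the support of $v$ to contain at least $s/64$ large coordinates. Their number is a sum of independent indicators with mean at most $64s/b$. The Chernoff bound gives probability at most $(4096e/b)^{s/64}$.

Use the first bound when $b\le(4096e)^2$ and the second otherwise. ∎

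Now fix the sampled coalitions and the learner's coins, which are independent of $v$. If $J$ samples differ from $N$, the learner has at most $2^J$ possible outputs as $v$ varies. By the claim,
$$\tfrac34\le\mathbb E[2^J]\,(2b)^{-cs}\le e^{pm}(2b)^{-cs}.$$
Thus $pm\ge cs\ln(2b)-1$. By (2), $pm=\Omega(1)$, and so $m=\Omega(s\ln(2b)/\delta)$.

If $s=\lfloor n/2\rfloor$, then $s\ln(2b)=\Omega(n)$. Otherwise $s\ge k/2048$ and $2b\ge\max\{2,n/(2s)\}\ge1+n/k$. In both cases $s\ln(2b)=\Omega(d(n,k))$. Together with (2), this proves Theorem 1. ∎

## 4. Theorem 2: the upper bound

From now on, put $\Lambda=\ln(1/\varepsilon)$ and $k=\varepsilon^{-1/\delta}=e^{\Lambda/\delta}$.

We use the following identity [13; 14, §XII.7]. For a random walk $(W_r)$ with i.i.d. steps,
$$\Pr[W_r\le0\text{ for all }r\ge1]=\exp\Big(-\sum_{r\ge1}\frac{\Pr[W_r>0]}r\Big).\tag{4}$$

**Lemma 7.** Let $p$ be a probability vector on $N$, and let $\hat p_r$ be the empirical distribution of $r$ independent draws from $p$. For every $S\subseteq N$,
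$$\sum_{r\ge1}\frac1r\Pr\bigl[(1-\varepsilon)\hat p_r(S)>p(S)\bigr]\le\Lambda .$$

*Proof.* The case $p(S)=0$ is trivial. Otherwise, form all the $\hat p_r$ from one infinite sequence of draws. The averages $\hat p_r(S)$ are a nonnegative reversed martingale with mean $p(S)$. Doob's maximal inequality gives
$$\Pr\bigl[\exists r:\ \hat p_r(S)>p(S)/(1-\varepsilon)\bigr]\le1-\varepsilon.$$
So the walk $W_r=r\bigl((1-\varepsilon)\hat p_r(S)-p(S)\bigr)$ stays nonpositive with probability at least $\varepsilon$. Apply (4). ∎

This bound does not depend on how small $p(S)$ is, which is what removes the spread.

If $n\le k$, the upper bound of Theorem 2 follows from Lemmas 3 and 4. So let $n>k$. If $C(N)=0$, output $0$. Otherwise scale so that $C(N)=1$.

Every core allocation of a monotone game is nonnegative, since $\psi_i\ge C(N)-C(N\setminus\{i\})\ge0$. Hence some probability vector is consistent with the sample. Put $r_0=\lceil ek\rceil$ and $\gamma=\delta^2/(\Lambda+\delta)$. The learner is as follows.

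1. Find a consistent probability vector $p$ by linear programming.
2. Choose $r\in[r_0]$ with probability $1/(rH_{r_0})$, and draw $\hat p_r$.
3. If $\hat p_r$ violates at most a $\delta-\gamma/2$ fraction of the sample, output it. Otherwise return to step 2.

We have $H_{r_0}\ge1+\Lambda/\delta$. By Lemma 7 and consistency, the expected fraction of the sample violated in step 2 is at most $\Lambda/H_{r_0}\le\delta-\gamma$. By Markov's inequality, each trial is accepted with probability at least $\gamma/2$. So the expected running time is polynomial.

The output belongs to a fixed set of at most $\binom{n+r_0}{r_0}$ allocations, and
$$\ln\binom{n+r_0}{r_0}\le r_0\ln\bigl(e(1+n/r_0)\bigr)=O(d(n,k)).$$
By Hoeffding's inequality, a fixed allocation with error above $\delta$ passes the test in step 3 with probability at most $e^{-m\gamma^2/2}$. A union bound shows that $m=O(\gamma^{-2}(d(n,k)+\ln(1/\Delta)))$ suffices. Since $\gamma^{-2}\le(\Lambda+1)^2\delta^{-4}$, the upper bound follows. ∎

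## 5. Theorem 2: the lower bound

We first prove a converse to Lemma 7 that allows negative shares. It says that an allocation with few positive shares must overcharge random coalitions of various sizes.

### 5.1 A converse to Lemma 7

We use two published facts.

**(F1) Spitzer's combinatorial lemma** [13, Theorem 2.2]. Let $y\in\mathbb R^K$. The largest partial sum of a uniformly random ordering of $y$, including the empty sum, has the same law as $\sum_A\max\{y(A),0\}$. Here $A$ ranges over the cycles of a uniformly random permutation of $[K]$.

**(F2) The spectrum of the Kneser graph** [16]. For $1\le s\le K/2$, consider the disjointness graph on $s$-subsets of $[K]$. Its normalized adjacency operator has norm $s/(K-s)$ on functions of mean zero.

By (F2), if $(A,B)$ is a uniform pair of disjoint $s$-sets and $\chi,\varphi$ take values in $[0,1]$, then
$$\bigl|\operatorname{Cov}(\chi(A),\varphi(B))\bigr|\le\frac{s}{4(K-s)}\le\frac sK.\tag{5}$$
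Passing to random subsets shows that (5) also holds for disjoint sets of any prescribed sizes at most $s$.

**Lemma 8.** Let $K=Qb$ for integers $Q\ge2$ and $b\ge1$. Let $w\in\mathbb R^K$ have sum $1$, and let $\zeta$ be the fraction of its entries that are positive. For a uniform $r$-subset $A$ of $[K]$, let $f_r=\Pr[(1-\varepsilon)w(A)>r/K]$. Put
$$F=\sum_{r\le b}\frac{f_r}r,\qquad F'=\sum_{b<r\le K}\frac{f_r}r,\qquad \xi=\frac{1/\varepsilon+1+H_b}{Q}.$$
Then
$$F+\frac{F'+\zeta+\xi}{\varepsilon}\ge\Lambda.$$

*Proof.* We may assume $F\le\Lambda$. Put $y_j=(1-\varepsilon)Kw_j-1$. Then $y([K])=-\varepsilon K$ and $f_r=\Pr[y(A)>0]$ for a uniform $r$-set $A$.

In a uniformly random permutation of $[K]$, call a cycle *positive* if its $y$-sum is positive, and *short* if its length is at most $b$. Let $\pi_0$ be the probability that no short cycle is positive. We bound $\pi_0$ from both sides.

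*Upper bound on $\pi_0$.* Arrange the entries of $y$ on a circle in any order. Call a position *good* if all $K$ partial sums starting there are nonpositive. The good positions, if there are any, cut the circle into arcs, each with nonpositive sum.

At most $\zeta K$ arcs contain an index with $w_j>0$. Every other arc has sum at most $-1$, so there are at most $\varepsilon K$ of those. Hence at most $(\varepsilon+\zeta)K$ positions are good.

It follows that a random ordering has all partial sums nonpositive with probability at most $\varepsilon+\zeta$. By (F1), that probability equals the probability that no cycle is positive. The expected number of positive $r$-cycles is $f_r/r$, so
$$\pi_0\le\varepsilon+\zeta+F'.\tag{6}$$

*Lower bound on $\pi_0$.* Let $c_r$ be the number of $r$-cycles, and put $J=\sum_{r\le b}c_r$ and $s=\sum_{r\le b}rc_r$. Given $c_1,\dots,c_b$, the supports of the short cycles are uniformly random disjoint sets of the prescribed sizes.

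Suppose $s\le K/2$. Apply (5) successively to each support $A$ and the union $B$ of the earlier supports. Take $\chi(A)=\mathbf 1[y(A)\le0]$, and let $\varphi(B)$ be the conditional probability, given $B$, that no earlier support is positive. This gives
$$\Pr[\text{no short cycle is positive}\mid c_1,\dots,c_b]\ge\prod_{r\le b}(1-f_r)^{c_r}-\frac{Js}K.$$
If $s>K/2$, then $J\ge2$ and the inequality holds trivially.

For $r,r'\le b\le K/2$ we have $\mathbb E[c_rc_{r'}]=\frac1{rr'}+\frac{\mathbf 1[r=r']}r$. Hence $\mathbb E[Js]=b(H_b+1)$.

Let $P(z)=\sum_{r\le b}f_rz^r/r$. The cycle index formula gives
$$\mathbb E\prod_{r\le b}(1-f_r)^{c_r}=[z^K]\frac{e^{-P(z)}}{1-z}=e^{-F}-\sum_{j>K}[z^j]e^{-P(z)}.$$
The coefficients of $e^{P}$ dominate those of $e^{-P}$ in absolute value. So the last sum has absolute value at most
$$\frac1K\sum_jj\,[z^j]e^{P(z)}=\frac{P'(1)e^F}K\le\frac b{\varepsilon K}.$$
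Combining these estimates gives $\pi_0\ge e^{-F}-\xi$.

With (6) we obtain $e^{-F}\le\varepsilon+\zeta+F'+\xi$. Take logarithms and use $\ln(\varepsilon+a)\le-\Lambda+a/\varepsilon$. ∎

### 5.2 The hard instances

**Parameters.** Put
$$\theta=\frac{\varepsilon\delta}2,\qquad Q=\Big\lceil\frac{100}{(\varepsilon\delta)^2}\Big\rceil,\qquad b_0=\big\lfloor e^{-3}(e^8Q)^{-1/\varepsilon}\,k\big\rfloor .$$
Choose $\delta_\varepsilon<1$ so that $b_0\ge1$ whenever $\delta\le\delta_\varepsilon$. This is possible because $k$ is exponential in $1/\delta$. Then $b_0=\Omega_\varepsilon(\delta^{2/\varepsilon}k)$.

At least one sample is always needed. Indeed, no allocation works both for $C(S)=\mathbf 1[1\in S]$ with $\mathcal D$ concentrated on $N\setminus\{1\}$, and for $C(S)=\mathbf 1[2\in S]$ with $\mathcal D$ concentrated on $\{1\}$. If $n<Q^2$, this gives $m\ge1\ge d(n,k)/Q^2$, which suffices.

So assume $n\ge Q^2$, and put
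$$b=\min\{b_0,\lfloor n/Q^2\rfloor\},\qquad K=Qb,\qquad q=\lfloor n/K\rfloor\ge Q.$$

**The game.** Partition $N$ into blocks $B_1,\dots,B_K$, each of size at least $q$. Independently in each block, choose a uniformly random *hidden player*. Let $C(S)$ be the number of hidden players in $S$, divided by $K$. This game is additive and monotone, and its core is nonempty.

**The distribution.** Let $\mathcal D$ be the mixture of the following tests, with probabilities proportional to their weights.

| Test coalition | Weight |
|---|---|
| Union of a uniformly random set of $r$ blocks, for each $1\le r\le b$ | $1/r$ |
| Union of a uniformly random set of $r$ blocks, for each $b<r\le K$ | $1/(\varepsilon r)$ |
| Uniformly random subset of a uniformly random block | $8/\varepsilon$ |

By the choice of $b_0$, the total weight $W$ satisfies
$$W\le1+\ln b+\frac{\ln Q+8}\varepsilon\le\frac\Lambda\delta-2.\tag{7}$$
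In particular $H_b\le W\le1/(\varepsilon\delta)$. So the quantity $\xi$ of Lemma 8 is at most $3/(\varepsilon\delta Q)\le\theta$.

**A successful allocation locates many hidden players.** Fix an allocation $\psi$ and put $w_j=\psi(B_j)$. Consider a block with $w_j>0$ and a uniformly random subset $S\subseteq B_j$. Let $\chi=\mathbf 1[\psi(S)>0]$. Since $\psi(S)+\psi(B_j\setminus S)>0$, we have $\mathbb E\chi\ge\frac12$.

Call $i\in B_j$ *exposed* if $\Pr[\chi=1,\ i\notin S]<\frac18$. With $\sigma_i=2\cdot\mathbf 1[i\in S]-1$, an exposed player satisfies
$$\mathbb E[\chi\sigma_i]=\mathbb E\chi-2\Pr[\chi=1,\ i\notin S]>\tfrac14.$$
Bessel's inequality gives $\sum_i(\mathbb E\chi\sigma_i)^2\le\operatorname{Var}\chi\le\frac14$. So the block has at most three exposed players. By convention, blocks with $w_j\le0$ have none.

Let $V$ be the number of exposed hidden players. A subset of a block that omits the hidden player costs $0$. Hence the last test is violated with probability at least $(\zeta-V/K)/8$. A union of $r$ blocks costs $r/K$, so that test is violated with probability $f_r$. Lemma 8 gives
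$$W\cdot\operatorname{err}(\psi)\ge F+\frac{F'+\zeta-V/K}\varepsilon\ge\Lambda-\frac{\xi+V/K}\varepsilon .$$
If $V<\theta K$, the right side exceeds $\Lambda-\delta$, which exceeds $\delta W$ by (7). Therefore $\operatorname{err}(\psi)\le\delta$ implies $V\ge\theta K$.

**Locating them takes many samples.** For fixed $\psi$, the variable $V$ is a sum of $K$ independent indicators, each with mean at most $3/q$. Since $3/\sqrt q\le0.6\,\theta\le\frac\theta4\ln q$,
$$\mathbb E\,q^{V/2}\le(1+3/\sqrt q)^K\le q^{\theta K/4}.$$
Markov's inequality gives $\Pr[V\ge\theta K]\le q^{-\theta K/4}$.

Fix the sampled coalitions and the learner's coins, which are independent of the hidden players. Each sampled coalition has at most two possible costs, so the learner has at most $2^m$ possible outputs. A successful learner therefore satisfies
$$\tfrac34\le2^mq^{-\theta K/4}.$$
Since $\theta K/4\ge12b$, we conclude that $m\ge b\ln q$.

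There are two cases.

- If $b=\lfloor n/Q^2\rfloor$, then $m\ge n/(2Q^2)=\Omega_\varepsilon(\delta^4d(n,k))$.
- If $b=b_0$, then $K\le k/2$, so $q\ge\max\{100,\lfloor2n/k\rfloor\}\ge1+n/k$. Hence $m\ge b_0\ln(1+n/k)=\Omega_\varepsilon(\delta^{2/\varepsilon}d(n,k))$.

This proves Theorem 2. ∎

Theorem 2 leaves open the exact polynomial factor in $1/\delta$, and the regime in which $\varepsilon\to0$ with $\delta$ fixed.

## References

1. E. Balkanski, U. Syed, S. Vassilvitskii. Statistical cost sharing. NeurIPS 2017; arXiv:1703.03111.
2. M.-F. Balcan, A. D. Procaccia, Y. Zick. Learning cooperative games. IJCAI 2015; revised version arXiv:1505.00039.
3. T. Jha, Y. Zick. A learning framework for distribution-based game-theoretic solution concepts. arXiv:1903.08322.
4. T. Yan, A. D. Procaccia. If you like Shapley then you'll love the core. AAAI 2021.
5. K. Harris, S. Prasad, A. Trockman. In-context credit assignment via the core. arXiv:2605.06920.
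6. G. Calafiore, M. C. Campi. Uncertain convex programs: randomized solutions and confidence levels. *Math. Program.* 102 (2005).
7. M. C. Campi, S. Garatti. The exact feasibility of randomized solutions of uncertain convex programs. *SIAM J. Optim.* 19 (2008).
8. N. Littlestone. Learning quickly when irrelevant attributes abound. *Machine Learning* 2 (1988).
9. O. Bousquet, S. Hanneke, S. Moran, N. Zhivotovskiy. Proper learning, Helly number, and an optimal SVM bound. COLT 2020.
10. S. Hanneke. The optimal sample complexity of PAC learning. *JMLR* 17 (2016).
11. K. G. Larsen, M. Ritzert. Optimal weak to strong learning. NeurIPS 2022.
12. R. E. Schapire, Y. Freund, P. Bartlett, W. S. Lee. Boosting the margin. *Ann. Statist.* 26 (1998).
13. F. Spitzer. A combinatorial lemma and its application to probability theory. *Trans. Amer. Math. Soc.* 82 (1956).
14. W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, 1971.
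15. S. Hanneke, J. Wang. The optimal information complexity of VC learning. arXiv:2610.10600.
16. C. Godsil, G. Royle. *Algebraic Graph Theory*, §9.4. Springer, 2001.
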